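\documentclass[12pt,reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\cmp}[1]{\overline{#1}}

\begin{document}

\title[Nonembeddings from a limit point]
{Nonembeddings of Combinatory Algebras from a Limit Point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lutz, Shafer, and Terwijn proved that van Oosten's model does not embed
into Kleene's second model, and that Scott's graph model does not embed
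into van Oosten's model. We derive both results from the existence of a
limit point in the range of an embedding. For the graph model this gives
a proof with one unary operator and no case distinction. We also give a
short proof of the effective and relativized versions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns three standard partial combinatory algebras: Kleene's
second model $\K_2$, van Oosten's model $\B$, and Scott's graph model
$\G$. Each embeds into the next, and the main result of Lutz, Shafer, and
Terwijn~\cite{LST} is that there are no embeddings in the opposite
direction. Our purpose is to give a simpler proof of this. The proof uses
only the definitions, which we now recall.

A \emph{partial combinatory algebra (pca)} is a set with a partial binary
operation, called application, that has elements $k$ and $s$ such that
$kab=a$, $sab$ is defined, and $sabc\simeq ac(bc)$ for all $a,b,c$.
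Application associates to the left, and $\simeq$ says that if either side
is defined then so is the other, with the same value.

The elements of the model $\B$ of van Oosten~\cite{vanOosten1999} are the
partial functions from $\omega$ to $\omega$. In the coding used
in~\cite{LST}, application is the total operation
\[
f\cdot g=\Phi_{f(0)}^{f\oplus g}.
\]
Thus the computation of $(f\cdot g)(n)$ asks for $f(0)$, and then runs the
machine with that index on input $n$, with $f$ and $g$ as oracles. It is
deterministic and makes one query at a time. It may halt, it may get
\emph{stuck} on a query outside the domain of the oracle, or it may run
forever. Only in the first case is $(f\cdot g)(n)$ defined.

Kleene's model $\K_2$ \cite{KleeneVesley} consists of the total functions,
with the same application, except that $f\cdot g$ counts as defined only
when it is total.

Scott's model $\G$ \cite{Scott} consists of the subsets of $\omega$, with
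the total application
\[
X\cdot Y=\{n \mid \la n,u\ra\in X
\text{ for some $u$ with } D_u\subseteq Y\},
\]
where $D_0,D_1,\ldots$ is the canonical list of the finite sets.

\begin{definition}
A \emph{(weak) embedding} of a pca $\A$ into a pca $\A'$ is an injective
map $F\colon\A\to\A'$ such that $F(a)\cdot F(b)$ is defined and equal to
$F(a\cdot b)$ whenever $a\cdot b$ is defined. We write $\A\emb\A'$ when
there is such a map.
\end{definition}

No continuity, monotonicity, or effectiveness is assumed of $F$. Nor does
$F$ have to preserve $k$ and $s$, so the results below also rule out the
strong embeddings, which do.

We identify functions with their graphs, so that $f\subseteq g$ means that
$g$ extends $f$, and $\emptyset$ is the nowhere defined function. Other
notation from computability theory is as in Odifreddi~\cite{Odifreddi}.

\section{Nonembeddings}

The three models are related by
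\[
\K_2\emb\B\emb\G,
\]
where the first map is the inclusion and the second is due to Golov and
Terwijn~\cite{GolovTerwijn}. The question of the converse embeddings
\cite[Question~7.4]{GolovTerwijn} was settled by Theorems~2.1 and~2.2
of~\cite{LST}, which are Theorems~\ref{thm:BK} and~\ref{thm:GB} below.

The proof of $\G\not\emb\B$ in~\cite{LST} consists of two separate
arguments. An embedding that is not monotone is refuted by applying it to
a binary equality test and counting initial segments. A monotone embedding
is refuted by applying it to a second binary operator, a form of parallel
disjunction (cf.\ Plotkin~\cite{Plotkin}), and analyzing the ways in which
a nested application with three oracles can diverge.

We keep from~\cite{LST} the idea of counting initial segments and playing
them against a test operator. (Some use of uncountability is needed, as all
countable pcas embed into $\K_2$ \cite[Corollary~6.2]{GolovTerwijn}.) Our
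proof of $\B\not\emb\K_2$ is theirs with the counting done first. The new
point is that counting first also disposes of $\G$, because a stuck
computation, just like a halting one, is determined by an initial segment
of the oracle. The case distinction, the parallel disjunction, and the
nested applications are then all unnecessary.

For $x\in\B$, let $x\restr k$ be the string $x(0),\ldots,x(k-1)$ over the
countable alphabet $\omega\cup\{\uparrow\}$, where $\uparrow$ marks the
undefined values. Call $x$ a \emph{limit} of $S\subseteq\B$ if for every
$k$ there is $y\in S$ with $y\restr k=x\restr k$. Call a computation
\emph{finite} if it halts or gets stuck. The use principle takes the
following form.

\begin{enumerate}[label=(U)]
\item If the computation of $(t\cdot x)(n)$ is finite, then there is $k$
such that $(t\cdot y)(n)\simeq(t\cdot x)(n)$ whenever
$y\restr k=x\restr k$.
\end{enumerate}

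\noindent
Indeed, take $k$ larger than every query made to $x$, answered or not. The
computation with $y$ is then the same as the one with $x$.

The counting step is a variant of the familiar fact that an uncountable
set of reals has a point that is not isolated.

\begin{lemma}\label{lem:limit}
Let $P$ be an uncountable family of sets and let $F\colon P\to\B$ be any
map. Then there is $X\in P$ such that $F(X)$ is a limit of
$\{F(Y)\mid Y\in P,\ Y\not\subseteq X\}$.
\end{lemma}

\begin{proof}
Otherwise every $X\in P$ is, for some string $\sigma$, the largest set
$Y\in P$ such that $F(Y)$ begins with $\sigma$. But there are only
countably many strings.
\end{proof}

\begin{theorem}\label{thm:BK}
$\B\not\emb\K_2$.
\end{theorem}

\begin{proof}
Assume that $F$ embeds $\B$ into $\K_2$. Lemma~\ref{lem:limit}, with
$P=\omega^\omega$, gives a total $f$ such that $F(f)$ is a limit of
$\{F(g)\mid g\text{ total},\ g\neq f\}$. Let $a\in\B$ consist of an index
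followed by the values of $f$, where the index instructs $(a\cdot g)(n)$
to search for a difference between $f$ and $g$, and to output $0$ on
finding one. Then $a\cdot f=\emptyset$, and $a\cdot g=0^\omega$ for all
total $g\neq f$. So for these $g$,
\[
F(a)\cdot F(f)=F(\emptyset)
\qquad\text{and}\qquad
F(a)\cdot F(g)=F(0^\omega).
\]
As $F(\emptyset)$ is total, the computation of $(F(a)\cdot F(f))(n)$ halts
for every $n$. By (U) and the choice of $f$ we get
$F(\emptyset)=F(0^\omega)$, so $F$ is not injective.
\end{proof}

\begin{theorem}\label{thm:GB}
$\G\not\emb\B$.
\end{theorem}

\begin{proof}
Assume that $F$ embeds $\G$ into $\B$. By Lemma~\ref{lem:limit}, fix
$X\subseteq\omega$ such that $x=F(X)$ is a limit of
$S=\{F(Y)\mid Y\not\subseteq X\}$. As $S$ is nonempty, $X\neq\omega$, and
so $w=F(\omega)$ belongs to $S$. The set
\[
T=\{\la n,u\ra\mid n\in X\text{ or }D_u\not\subseteq X\}
\]
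satisfies $T\cdot X=X$, and $T\cdot Y=\omega$ for all $Y\not\subseteq X$.
Hence for $t=F(T)$ we have
\[
t\cdot x=x
\qquad\text{and}\qquad
t\cdot y=w\quad\text{for all }y\in S.
\]
Since $x$ is a limit of $S$, it follows from (U) that
\begin{equation}\label{eq:key}
\text{if the computation of $(t\cdot x)(n)$ is finite, then }
x(n)\simeq w(n).
\end{equation}

For $n\in\dom(x)$ this computation halts, because $t\cdot x=x$. So
\eqref{eq:key} gives $x\subseteq w$.

For $n\in\dom(w)$ the computation of $(t\cdot w)(n)$ halts, because
$t\cdot w=w$. As $x\subseteq w$, the computation of $(t\cdot x)(n)$ copies
this one until it either halts or gets stuck. So \eqref{eq:key} gives
$w\subseteq x$.

Thus $F(X)=F(\omega)$, and $F$ is not injective.
\end{proof}

The proof never uses that $t$ lies in the range of $F$, so it shows more
than stated. There is no injection $F\colon\G\to\B$ with the property
\begin{equation}\label{eq:unary}
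\forall T\ \exists t\ \forall Y\quad t\cdot F(Y)=F(T\cdot Y),
\end{equation}
even when $t$ is allowed to depend on $T$ in an arbitrary way.

\section{Relativized embeddings}

For an oracle $X$, the pca $\B^X$ is the restriction of $\B$ to the partial
$X$-computable functions, and $\G^{X\oplus\cmp X}$ is the subalgebra of
$\G$ generated by $X\oplus\cmp X$ and the c.e.\ sets. The latter consists
of the $X$-c.e.\ sets, since these are closed under application and each of
them is $W\cdot(X\oplus\cmp X)$ for some c.e.\ $W$. For computable $X$ the
two algebras are denoted by $\B^\eff$ and $\E$.

We now prove the effective counterpart of Theorem~\ref{thm:GB}, which is
\cite[Theorems~3.1 and~3.2]{LST}. Here the two ingredients are those
of~\cite{LST}: a reduction of the halting problem, as in the Rice--Shapiro
theorem~\cite{Rice}, and the sequential nature of $\B$. We shorten the
first by using a successor operator in place of Scott's theorem that these
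subalgebras of $\G$ are finitely generated. For the second we use only that
application is stable in the sense of Berry~\cite{Berry}, which we check
directly.

\begin{theorem}\label{thm:eff}
$\G^{X\oplus\cmp X}\not\emb\B^X$ for every $X$. In particular,
$\E\not\emb\B^\eff$.
\end{theorem}

\begin{proof}
Assume that $F$ is an embedding, and let $w=F(\omega)$. Application in
$\B^X$ is effective on indices, since queries can be answered by running
the programs for the oracles. The computable set
$N=\{\la m+1,u\ra\mid m\in D_u\}$ satisfies $N\cdot\{e\}=\{e+1\}$. So from
fixed indices of $F(N)$ and $F(\{0\})$ we can compute an index of
$F(\{e\})$ for every $e$.

We first show that $F(A)\subseteq w$ for every $X$-c.e.\ set $A$. The set
\[
T_A=\{\la m,u\ra\mid m\in A\text{ or }D_u\cap X'\neq\emptyset\}
\]
is $X$-c.e., and $T_A\cdot Y$ equals $\omega$ if $Y$ meets $X'$ and $A$
otherwise. Suppose that $F(A)(n)=v$. Then
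\[
\{e\mid (F(T_A)\cdot F(\{e\}))(n)=v\}
\]
is an $X$-c.e.\ set containing the complement of $X'$. That complement is
not $X$-c.e., so the set also contains some $e\in X'$, which means that
$w(n)=v$.

Now let $t=F(T_\emptyset)$ and $x=F(\emptyset)$, so that $t,x\subseteq w$.
In $\G$ we have $T_\emptyset\cdot\emptyset=\emptyset$ and
$T_\emptyset\cdot\omega=\omega\cdot\emptyset=\omega$, and therefore
\[
t\cdot x=x\qquad\text{and}\qquad t\cdot w=w\cdot x=w.
\]
Let $n\in\dom(w)$. The computations of $(t\cdot w)(n)$ and $(w\cdot x)(n)$
halt, so both coincide with the computation of $(w\cdot w)(n)$. This
computation thus queries its left oracle only within $\dom(t)$, and its
right oracle only within $\dom(x)$. Hence it is also the computation of
$(t\cdot x)(n)$, and $x(n)=w(n)$. It follows that $F(\emptyset)=F(\omega)$,
so $F$ is not injective.
\end{proof}

Unlike the proof of Theorem~\ref{thm:GB}, this proof uses that $t$ lies in
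the range of $F$. Property \eqref{eq:unary} alone would not suffice here.
To see this, for $A\in\E$ let $F(A)(e)=0$ if $0\in W_e\cdot A$, and let
$F(A)(e)$ be undefined otherwise. This is an injection of $\E$ into
$\B^\eff$. For every $T\in\E$ there is a computable $h$ with
$W_{h(e)}\cdot A=W_e\cdot(T\cdot A)$ for all $e$ and $A$. Then
$F(T\cdot A)=F(A)\circ h$, and composition with $h$ is given by an element
$t\in\B^\eff$.

\end{document}
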